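\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pblm}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cEnd}{\mathcal{E}nd}
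\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On the stability of the normal sheaf of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be a scheme of codimension $c\ge2$ cut out by the maximal minors of a homogeneous $t\times(t+c-1)$ matrix $\cA$, $t\ge 2$. Suitable twists of the exterior powers $\wedge^i\cN_X$ of its normal sheaf are known to be arithmetically Cohen-Macaulay, and Ulrich if $\cA$ is linear. For $0<i<c$ we prove: (1) these sheaves are indecomposable whenever the submaximal minors of $\cA$ generate an ideal of height at least $c+3$, and this bound is sharp; (2) if $\cA$ is linear and $X$ is smooth of dimension at least $2$, then $\wedge^i\cN_X$ is $\mu$-stable if and only if no column operations on $\cA$ produce a symmetric $t\times t$ submatrix; (3) if $\cA$ is a general linear matrix and $\dim X\ge1$, then $\wedge^i\cN_X$ is $\mu$-stable if and only if $t\ge3$ or $n\ge 2c+1$.
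\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies when the Cohen-Macaulay sheaves built from the normal sheaf of a determinantal scheme are indecomposable, and when they are stable. Let $X\subset\PP^n$ be a standard determinantal scheme of codimension $c$, defined by the maximal minors of a $t\times(t+c-1)$ matrix $\cA$. We write $A$ for its coordinate ring, $M$ for the cokernel of $\cA$ and $J$ for the ideal of $(t-1)\times(t-1)$ minors, and we consider the modules
$$E_i:=\Ext^i_R(S_iM,S_{c-i}M),\qquad 0\le i\le c.$$
Outside $V(J)$, the sheaf $\widetilde{E_i}$ is a twist of $\wedge^i\cN_X$ by a line bundle.

The main theorem of Kleppe and Mir\'o-Roig (\cite{KM}; Theorems 3.2 and 3.7) says that, if $\depth_JA\ge2$, then $E_1$ is maximal Cohen-Macaulay (MCM), and Ulrich when $\cA$ is linear. They conjectured that every $E_i$ is an ``(indecomposable)'' MCM module, Ulrich in the linear case (\cite{KM}; Conjecture 3.9). Benedetti and Tanturri \cite{BT} established the Cohen-Macaulay and Ulrich properties for all $i$, and with them the $\mu$-semistability of $\wedge^i\cN_X$ in the linear case.

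Every Ulrich sheaf is an iterated extension of stable ones (cf.\ \cite{CH}), so one wants to know whether these sheaves are new building blocks or come from sheaves of lower rank. Here much less is known. The normal sheaf was shown to be indecomposable for general $\cA$ when $n\ge2c+1$ or $(c,n)=(2,4)$ (\cite{KM}; Theorem 4.14, which relies on \cite{B} and \cite{BP}), and simple for general $\cA$ when $n\ge 2c$, under a restriction on the degrees (\cite{KM}; Theorem 4.3). The results on stability that we are aware of concern codimension $2$: see \cite{El} for the general sextic of genus $3$ in $\PP^3$, \cite{MP}; Proposition 4.10 for the Bordiga surface, and \cite{KM}; Theorem 5.7. We are thus led to the following problem.

\begin{pblm}\label{pblm}
Let $0<i<c$.
\begin{itemize}
\item[(1)] Which depth condition makes $E_i$ indecomposable?
\item[(2)] For which linear matrices $\cA$ is $\wedge^i\cN_X$ $\mu$-stable?
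\item[(3)] For which $(t,c,n)$ is it $\mu$-stable when the linear matrix is general?
\end{itemize}
\end{pblm}

We answer (1) and (3) completely. The module $E_i$ is indecomposable as soon as $\depth_JA\ge3$, for every matrix and all degrees, and so is every Schur power of the normal bundle of $X\setminus V(J)$ (Theorem \ref{indec} and Corollary \ref{conj}). Under the hypothesis $\depth_JA\ge2$ of the conjecture, $E_i$ can split, for all $t$ and $c$ (Example \ref{hankel}). For a general linear matrix and $\dim X\ge1$, the sheaf $\wedge^i\cN_X$ is $\mu$-stable if and only if $t\ge3$ or $n\ge2c+1$ (Theorem \ref{general}).

Our answer to (2) is a criterion in linear algebra (Theorem \ref{main}):
\begin{quote}
\emph{$\wedge^i\cN_X$ is $\mu$-stable if and only if there is no non-zero scalar $(t+c-1)\times t$ matrix $B$ such that $\cA B$ is symmetric.}
\end{quote}
We prove it for every normal $X$ of irregularity zero, in particular for every smooth $X$ of dimension at least $2$. We also prove it for every smooth curve in $\PP^3$, and for the curves in $\PP^n$ satisfying an explicit generality condition. We have not been able to decide the remaining irregular cases. The criterion implies that all smooth $X$ with $n\ge2c+1$ have stable normal bundle, whereas there are smooth exceptions for every $t$ when $n\le2c$ (Theorem \ref{smooth}). In particular, Theorem 5.7 of \cite{KM}, stated for $c=2$ and $n\ge4$, needs an extra hypothesis when $n=4$.

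The paper is organized as follows. Section 2 collects the known facts that we use. In Section 3 we compute the obstruction to extending the normal bundle to the first infinitesimal neighbourhood of $X$, and we deduce indecomposability. In Section 4 we write down linear maps between the fibres of $\widetilde{E_i}$ which preserve every Ulrich subsheaf, and we determine the group that they generate. These maps play the role of the Cauchy kernels in the theory of determinantal representations (cf.\ \cite{SV}). Section 5 contains the theorems on stability.

\vskip 2mm
\noindent\underline{Notation.} The field $K$ is algebraically closed of characteristic zero, $R=K[x_0,\dots,x_n]$ and $V=K^{n+1}$, so that $R_1=V^\vee$. We always assume that $t,c\ge2$ and that the entries of $\cA$ lie in $(x_0,\dots,x_n)$. We set $S_0M=A$. The results of \cite{KM} are numbered as in the corrected arXiv version.

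\section{Preliminaries}

\subsection{Determinantal varieties}
Let $\varphi:F\to G$ be the map of graded free $R$-modules of ranks $t+c-1$ and $t$ given by $\cA$. We assume that $I=I_t(\cA)$ has height $c$, and we put $A=R/I$, $X=\operatorname{Proj}A$, $J=I_{t-1}(\cA)$ and $M=\coker\varphi$. For $0\le i\le c$, the module $S_iM$ is MCM over $A$. It has a free resolution ending in
\begin{equation}\label{res}
\cdots\longrightarrow\wedge^iF\longrightarrow\wedge^{i-1}F\otimes G\longrightarrow\cdots\longrightarrow S_iG,
\end{equation}
in which the entries of the map into $\wedge^iF$ lie in $I$ (\cite{Ei}; Theorem A2.10).

Where a $(t-1)$-minor is invertible, $\varphi$ is the direct sum of an isomorphism and a row of $c$ generators of $I$. Hence, on $U:=\Spec A\setminus V(J)$, the kernel $\cK$ and the cokernel $\cL$ of $\varphi|_U$ and the normal sheaf $\cN$ are locally free, of ranks $c$, $1$ and $c$, and
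\begin{equation}\label{KNL}
\cK\cong\cN^\vee\otimes\cL,\qquad \det\cK\cong\cL .
\end{equation}
The first isomorphism is induced by that row. It also holds on $X\setminus V(J)$, where we use the same letters for the corresponding sheaves. The next result is essentially due to Benedetti and Tanturri.

\begin{proposition}\label{mcm}
For $0\le i\le c$, $E_i$ is an MCM $A$-module which restricts to $\wedge^i\cK^\vee\otimes\cL^{c-i}$ outside $V(J)$. If $F=R(-1)^{t+c-1}$ and $G=R^t$, then $\cE_i:=\widetilde{E_i}(-i)$ is an initialized Ulrich sheaf.
\end{proposition}

\begin{proof}
Applying $\Hom_R(-,S_{c-i}M)$ to \eqref{res} gives $E_i\cong\wedge^i\coker(\varphi^*)\otimes S_{c-i}M$. For a matrix of indeterminates, this module has a linear free resolution of length $c$ (\cite{BT}; Theorem B and Section 3). Substitute the entries of $\cA$ for the indeterminates. The resulting complex has length $c$ and is exact outside $V(I)$, which has codimension $c$. By the acyclicity lemma it resolves $E_i$.
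\end{proof}

\subsection{Ulrich sheaves}
Let $X\subset\PP^n$ be a normal variety of dimension $m=n-c\ge1$, with hyperplane class $H$. The slope of a torsion free sheaf is $\mu(\cF)=c_1(\cF)\cdot H^{m-1}/\rk\cF$. The $\mu$-stability and the endomorphisms of a reflexive sheaf depend only on its restriction to the smooth locus, and they are not affected by twisting that restriction with a line bundle. By $\wedge^i\cN_X$ we mean the reflexive hull of the exterior power. We write $q(X)=\dim\Hl^1(\widetilde X,\cO_{\widetilde X})$, where $\widetilde X$ is a resolution of singularities. The following facts are standard (cf.\ \cite{CH}; Theorem 2.9).

\begin{lemma}\label{ulrich}
Let $\cE$ be an initialized Ulrich sheaf on $X$.
\begin{itemize}
\item[(i)] $\cE$ is reflexive and $\mu$-semistable, and its slope depends only on $X$.
\item[(ii)] If $0\ne\cE'\subsetneq\cE$ is saturated and $\mu(\cE')=\mu(\cE)$, then $\cE'$ and $\cE/\cE'$ are initialized Ulrich sheaves.
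\item[(iii)] If $\Gamma=X\cap\PP^c$ is finite, then $\Hl^0(\cE)\to\Hl^0(\cE|_\Gamma)$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi:X\to\PP^m$ be a finite linear projection. A sheaf is initialized Ulrich if and only if its direct image is a trivial bundle (\cite{ESW}; Proposition 2.1). Comparing Hilbert polynomials, we see that $\mu(\pi_*\cF)$ is an increasing affine function of $\mu(\cF)$. This gives (i). A saturated subsheaf of degree $0$ of a trivial bundle on $\PP^m$ has constant Pl\"ucker coordinates, so it is a trivial summand. This gives (ii). For (iii), choose $\pi$ so that $\Gamma$ is a fibre.
\end{proof}

\section{The indecomposability of the Schur powers of the normal sheaf}

In this section we solve Problem \ref{pblm}(1). The degrees of the entries of $\cA$ are arbitrary, and $X$ may be reducible or non-reduced. We work on $U$ and on its first infinitesimal neighbourhood $U^{(1)}$ in $\Spec R$. The use of this neighbourhood to rule out a splitting of the normal bundle goes back to \cite{BP} and \cite{B}, and the obstruction class below is the one studied in \cite{AC}.

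Let $\cF$ be a vector bundle on $U$. On an affine cover, choose locally free extensions $\cF_a$ to $U^{(1)}$ and liftings $g_{ba}:\cF_a\to\cF_b$ of the identity. The \v Cech cocycle $g_{db}g_{ba}-g_{da}$ defines a class
$$o(\cF)\in\Hl^2(U,\cN^\vee\otimes\cEnd\,\cF)$$
which does not depend on the choices. We need two of its properties.
\begin{itemize}
\item[(O1)] $o(\cF)$ commutes with every endomorphism $u$ of $\cF$. Indeed, if the $u_a$ lift $u$, the commutator is the coboundary of $u_bg_{ba}-g_{ba}u_a$.
\item[(O2)] If $S_\lambda$ is a Schur functor and $\rho:\cEnd\,\cF\to\cEnd\,S_\lambda\cF$ is its differential, then $o(S_\lambda\cF)=(1\otimes\rho)\,o(\cF)$. To see this, use the liftings $S_\lambda(g_{ba})$.
\end{itemize}

We identify $\cEnd\,\cK$ with $\cEnd\,\cN^\vee$ by \eqref{KNL}. Given a local frame $n_1,\dots,n_c$ of $\cN^\vee$, let $e_{kl}$ be the endomorphism with $e_{kl}(n_m)=\delta_{lm}n_k$. The map
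$$\gamma:\cN^\vee\longrightarrow\cN^\vee\otimes\cEnd\,\cK,\qquad \gamma(n_k)=\sum_l n_l\otimes e_{kl},$$
is independent of the frame. In fact, it sends $h\in\mathcal{H}om(\cL,\cK)=\cN^\vee$ to the composition of $\cK\cong\cN^\vee\otimes\cL$ with $1\otimes h$. Finally, let $\epsilon\in\Ext^2_U(\cL,\cK)=\Hl^2(U,\cN^\vee)$ be the class of the exact sequence
$$0\longrightarrow\cK\longrightarrow F\otimes\cO_U\longrightarrow G\otimes\cO_U\longrightarrow\cL\longrightarrow0.$$

\begin{lemma}\label{obs}
We have $o(\cK)=\pm\gamma_*\epsilon$.
\end{lemma}

\begin{proof}
Cover $U^{(1)}$ by the open sets on which a $(t-1)$-minor is invertible. On each of them $F=K_a\oplus F_a$ and $G=L_a\oplus G_a$, and $\varphi$ is the sum of an isomorphism $F_a\to G_a$ and a map $\varphi_a:K_a\to I L_a$ which induces \eqref{KNL}. Let $\iota_a:L_a\to G$ be the inclusion. Let $\psi_a:G\to F$ be zero on $L_a$ and the inverse of $F_a\to G_a$ on $G_a$. Then $\pi_a=1-\psi_a\varphi$ is the projection onto $K_a$. With $g_{ba}=\pi_b|_{K_a}$ we get
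$$g_{db}g_{ba}-g_{da}=\pi_d(\pi_b-1)|_{K_a}=-(\pi_d\psi_b\iota_a)\,\varphi_a .$$
It remains to see that the maps $\pi_d\psi_b\iota_a:\cL\to\cK$ on $U$ represent $\pm\epsilon$. On $U$, the $\iota_a$ are local splittings of $G\otimes\cO_U\to\cL$, and $\varphi\psi_b\iota_a=\iota_a-\iota_b$. So $\pm\epsilon$ is represented by $\psi_d\iota_b-\psi_d\iota_a+\psi_b\iota_a$. This map takes values in $\cK$, hence it is unchanged by $\pi_d$. As $\pi_d\psi_d=0$, it equals $\pi_d\psi_b\iota_a$.
\end{proof}

\begin{lemma}\label{trace}
Assume $\depth_JA\ge3$. Then $\epsilon\ne0$, and $c\cdot\theta_*\epsilon=\tr(\theta)\,\epsilon$ for every endomorphism $\theta$ of $\cN^\vee$.
\end{lemma}

\begin{proof}
The MCM module $E_c$ restricts to $\cL^{-1}$ on $U$, so $\Hl^1(U,\cL^{-1})=\Hl^2_J(E_c)=0$. Therefore the connecting map $\Ext^1_U(\cL,\im\varphi|_U)\to\Ext^2_U(\cL,\cK)$ is injective. If $\epsilon$ were zero, $G\otimes\cO_U\to\cL$ would split, and $M=\Hl^0(U,\cL)$ would be a direct summand of $G\otimes A$. Being graded, $M$ would then be free of rank one. But it has $t\ge2$ minimal generators.

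By (O1) and Lemma \ref{obs}, the map $n_k\mapsto\sum_ln_l\otimes[\theta,e_{kl}]$ kills $\epsilon$. Its composition with the evaluation $n\otimes e\mapsto e(n)$ is $n_k\mapsto c\,\theta(n_k)-\tr(\theta)n_k$.
\end{proof}

\begin{theorem}\label{indec}
Let $X$ be a standard determinantal scheme with $\depth_JA\ge3$. Then $S_\lambda\cN$ is indecomposable on $U$, and hence on $X\setminus V(J)$, for every partition $\lambda$ with at most $c$ parts.
\end{theorem}

\begin{proof}
It suffices to treat $\cS=S_\lambda\cK$. Let $s=\rk\cS$, and let $u$ be an idempotent endomorphism of $\cS$. Since $\Hl^0(U,\cO_U)=A$, the scheme $U$ is connected and $u$ has constant rank $r$.

The Casimir operator $C=\sum_{k,l}\ad\rho(e_{lk})\circ\ad\rho(e_{kl})$ is a globally defined endomorphism of $\cEnd\,\cS$. By Schur's lemma, the traceless endomorphisms of $S_\lambda K^c$ contain no trivial representation of $\GL_c$. On a non-trivial irreducible representation the Casimir operator is a non-zero scalar. So $C$ is invertible on the traceless part of $\cEnd\,\cS$, and there is a global endomorphism $v$ with $C(v)=u-\frac rs\,\mathrm{id}$.

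By (O1), (O2) and Lemma \ref{obs}, the map $n_k\mapsto\sum_ln_l\otimes[\rho(e_{kl}),v]$ kills $\epsilon$. We compose it with
$$\cN^\vee\otimes\cEnd\,\cS\longrightarrow\cN^\vee,\qquad n_l\otimes w\longmapsto\sum_m\tr\big(u\,[\rho(e_{lm}),w]\big)\,n_m,$$
which is globally defined because $\gamma$ is. We obtain an endomorphism $\theta$ of $\cN^\vee$ with $\theta_*\epsilon=0$ and
$$\tr\theta=\tr\big(u\,C(v)\big)=r-r^2/s.$$
By Lemma \ref{trace} this rational number is zero. Hence $r=0$ or $r=s$.
\end{proof}

Together with Proposition \ref{mcm} and Example \ref{hankel}, the next corollary settles Conjecture 3.9 of \cite{KM}.

\begin{corollary}\label{conj}
If $\depth_JA\ge3$, then $\Ext^i_R(S_iM,S_{c-i}M)$ is an indecomposable MCM $A$-module of rank $\binom ci$ for $0\le i\le c$. It is Ulrich if $\cA$ is linear.
\end{corollary}

\begin{proof}
A non-zero summand of the MCM module $E_i$ is not supported in $V(J)$. Now apply Proposition \ref{mcm} and Theorem \ref{indec}.
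\end{proof}

\section{The subsheaves of the normal sheaf of a linear determinantal variety}

From now on $\cA$ has linear entries, $F=R(-1)^{t+c-1}$, $G=R^t$, and $X$ is normal of positive dimension. As $X$ is arithmetically Cohen-Macaulay, it is connected, hence integral. Its smooth locus $X_0$ does not meet $V(J)$. The columns of $\cA$ are linearly independent over $K$, because $I$ has height $c$.

For $p\in X_0$ we choose a vector $x_p\in V$ representing $p$ and a non-zero $y_p\in K^t$ with $y_p^T\cA(x_p)=0$. Thus $y_p$ spans the fibre of $\cL^{-1}$. Since $M$ is MCM, $\Hl^0(X_0,\cL)=M_0$ is the space of linear forms on $K^t$. In particular, the $y_p$ span $K^t$. We will work with the bundle
$$\cB:=\cK(1)\otimes\cL\cong\cN^\vee\otimes\cL^2(1),\qquad\text{with fibres}\quad \cB_p=\Hom(Ky_p,\ker\cA(x_p)).$$
For $i+j=c$ we have on $X_0$
\begin{equation}\label{EB}
\cE_i\cong\wedge^i\cB^\vee\otimes\cL^c\cong\wedge^j\cB\otimes\det\cB^\vee\otimes\cL^c .
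\end{equation}
As $\cE_0$ and $\cE_1$ have the same slope, $\cB$ has degree $0$.

\begin{defn}
Let $\Sym(\cA)$ be the vector space of scalar $(t+c-1)\times t$ matrices $B$ such that $\cA B$ is symmetric, and let $\sigma(\cA)$ be its dimension.
\end{defn}

If $B\in\Sym(\cA)$, then $\cA(x_p)By_p=B^T\cA(x_p)^Ty_p=0$. So $y_p\mapsto By_p$ is a section of $\cB$.

\begin{lemma}\label{rank}
Every non-zero $B\in\Sym(\cA)$ has rank $t$. Hence $\cB^0:=\Sym(\cA)\otimes\cO_{X_0}$ is a subbundle of $\cB$ and $\sigma(\cA)\le c$. Moreover, $\sigma(\cA)>0$ if and only if $\cA$ acquires a symmetric $t\times t$ submatrix after column operations.
\end{lemma}

\begin{proof}
Suppose that $B$ has rank $r$ with $0<r<t$. Replacing $(\cA,B)$ by $(P\cA Q,Q^{-1}BP^T)$, we may assume that $B=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Then the last $t-r$ rows of $\cA$ vanish in the first $r$ columns. These rows are therefore dependent on a subset of $X$ of codimension at most $c$ in $\PP^n$, that is, on all of $X$. Their maximal minors are not all zero, and they have degree $t-r<t$. This is impossible, since $I$ is generated in degree $t$.
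\end{proof}

\subsection{Maps between the fibres}
For $y\in K^t$ and $k\in K^{t+c-1}$ we write $[y,k]:=y^T\cA k\in R_1$. For $p,q\in X_0$ we define
$$\alpha_{pq}:\cB_p\longrightarrow R_1,\qquad b\longmapsto[y_q,b(y_p)].$$
These are the fibres of a map $\alpha:pr_1^*\cB\to R_1\otimes(\cL\boxtimes\cL)$ on $X_0\times X_0$. The linear forms in the image of $\alpha_{pq}$ vanish at both $p$ and $q$. The image of $\alpha_{pp}$ consists of the equations of the embedded tangent space of $X$ at $p$, so $\alpha_{pp}$ is injective.

Let $\xi:R_1\to K^c$ be evaluation at $c$ vectors $v_1,\dots,v_c\in V$. Whenever $\xi\alpha_{pq}$ and $\xi\alpha_{qp}$ are invertible, which is the case for general $(p,q,\xi)$, we set
$$\tau^\xi_{pq}:=(\xi\alpha_{pq})^{-1}(\xi\alpha_{qp}):\cB_q\longrightarrow\cB_p .$$
This map does not depend on the scaling of $y_p$ and $y_q$. We have $\tau^\xi_{pp}=\mathrm{id}$ and $\tau^\xi_{qp}=(\tau^\xi_{pq})^{-1}$. Moreover $\tau^\xi_{pq}(B)=B$ for $B\in\Sym(\cA)$, because $\alpha_{pq}(B)=y_q^T\cA By_p=\alpha_{qp}(B)$.

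We call a saturated subsheaf $\cS\subset\wedge^j\cB$ \emph{invariant} if $\wedge^j\tau^\xi_{pq}(\cS_q)=\cS_p$ for general $(p,q,\xi)$. By continuity, the equality then holds whenever $\tau^\xi_{pq}$ is defined and $\cS$ is a subbundle at $p$ and $q$.

\begin{proposition}\label{invariant}
Every saturated subsheaf $\cS\subset\wedge^j\cB$ of degree $0$ is invariant. Every endomorphism $u$ of $\wedge^j\cB$ satisfies $u_p\circ\wedge^j\tau^\xi_{pq}=\wedge^j\tau^\xi_{pq}\circ u_q$.
\end{proposition}

\begin{proof}
Set $i=c-j$. By \eqref{EB} and Lemma \ref{ulrich}, $\cS$ corresponds to an Ulrich subsheaf $\cE'\subset\cE_i$. Fix general $q$ and $\xi$. The vectors $x_q,v_1,\dots,v_c$ span a general $\PP^c$. Hence $\Gamma=X\cap\PP^c$ is finite and reduced, and it lies in the part of $X_0$ where $\cS$ is a subbundle.

For $\kappa\in\wedge^j\cB_q$ we define a section $s_\kappa$ of $\wedge^i\cB^\vee\otimes\cL^c$ on $X_0$ by
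$$s_\kappa(p)(\kappa')=\big(\wedge^j(\xi\alpha_{qp})\,\kappa\big)\wedge\big(\wedge^i(\xi\alpha_{pq})\,\kappa'\big)\in\wedge^cK^c,\qquad\kappa'\in\wedge^i\cB_p .$$
It extends to a section of the reflexive sheaf $\cE_i$. In terms of \eqref{EB},
\begin{equation}\label{sk}
s_\kappa(p)=\wedge^j\tau^\xi_{pq}(\kappa)\otimes\det(\xi\alpha_{pq})
\end{equation}
wherever $\tau^\xi_{pq}$ is defined. In particular, $s_\kappa(q)=\kappa\otimes\det(\xi\alpha_{qq})$.

Let $p\in\Gamma\setminus\{q\}$, and write $x_p=a_0x_q+\sum a_lv_l$ with $(a_1,\dots,a_c)\ne0$. The map $\xi$ sends the forms vanishing at $p$ and $q$ into the hyperplane $\sum a_lz_l=0$ of $K^c$. Therefore $s_\kappa(p)=0$.

If $\kappa\in\cS_q$, it follows that $s_\kappa|_\Gamma$ is a section of $\cE'|_\Gamma$. Lemma \ref{ulrich}(iii), applied to $\cE'$ and to $\cE_i$, shows that $s_\kappa\in\Hl^0(\cE')$. By \eqref{sk}, $\cS$ is invariant. Likewise $u(s_\kappa)$ and $s_{u_q\kappa}$ agree on $\Gamma$, hence everywhere, and this is the second claim.
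\end{proof}

If $\cB'\subset\cB$ is invariant of rank $r<c$, then
\begin{equation}\label{star}
\alpha_{pq}(\cB'_p)=\alpha_{qp}(\cB'_q)\quad\text{for general }(p,q).
\end{equation}
Indeed, two distinct $r$-dimensional subspaces of $R_1$ have distinct images under a general map to $K^c$. Our next task is to find the subsheaves that satisfy \eqref{star}.

\begin{lemma}\label{trivial}
Let $\cB'\subseteq\cB$ be a saturated subsheaf satisfying \eqref{star}, and let $X_1\subset X_0$ be the open set where it is a subbundle. Let $D$ be the divisorial part of the locus in $X_1\times X_1$ where $\alpha_{pq}$ is not injective on $\cB'_p$.
\begin{itemize}
\item[(i)] If $D=0$, then $\cB'\subseteq\cB^0$.
\item[(ii)] If $q(X)=0$, then $D=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement of $X_1$ in $X$ has codimension at least $2$. So the regular functions on $X_1$ and on $X_1\times X_1$ are constant.

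(i) Outside a set of codimension $2$, the maps $\alpha_{pq}|_{\cB'_p}$ and $\alpha_{qp}|_{\cB'_q}$ are injective and have the same image. They define an isomorphism $\tau':pr_2^*\cB'\to pr_1^*\cB'$. It extends to all of $X_1\times X_1$ and is the identity on the diagonal. Restricting it to $X_1\times\{q\}$, we see that $\cB'|_{X_1}$ is trivial. In a global frame the matrix of $\tau'$ is constant, hence the identity. So every section $b$ of $\cB'$ satisfies $\alpha_{pq}(b_p)=\alpha_{qp}(b_q)$. Now $b\in\Hl^0(X_1,\cL)^{t+c-1}$ is given by a scalar matrix $B$, and the last equality reads $y_q^T\cA By_p=y_p^T\cA By_q$. Since the $y_p$ span $K^t$, we get $B\in\Sym(\cA)$.

(ii) Take a resolution $\widetilde X$ containing $X_1$. As $q(X)=0$, we have $\Pic(\widetilde X\times\widetilde X)=\Pic\widetilde X\times\Pic\widetilde X$. So $\cO(D)\cong\mathcal M_1\boxtimes\mathcal M_2$ for line bundles $\mathcal M_1,\mathcal M_2$ on $X_1$. The divisor $D$ misses the diagonal, because $\alpha_{pp}$ is injective. Hence $\mathcal M_1\otimes\mathcal M_2$ is trivial. Restricting $D$ to $X_1\times\{p\}$ and to $\{p\}\times X_1$ gives non-zero sections of $\mathcal M_1$ and $\mathcal M_2$. Their product is a non-zero constant, so both bundles are trivial. Then $D$ is the divisor of a regular function, and $D=0$.
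\end{proof}

\subsection{Curves}\label{curves}
Suppose now that $X\subset\PP^{c+1}$ is a curve, and let $\Delta\subset X\times X$ be the diagonal. Let $\cP\subset R_1\otimes\cO_{X\times X}$ be the rank $c$ bundle of linear forms vanishing on the divisor $p+q$. We have $\det\cP\cong(\cO(-1)\boxtimes\cO(-1))(\Delta)$. Now
$$\alpha:pr_1^*\cB\longrightarrow\cP\otimes(\cL\boxtimes\cL)$$
is a map between bundles of the same rank, and $\tau_{pq}=\alpha_{pq}^{-1}\alpha_{qp}$ does not depend on $\xi$. Let $\Sigma$ be the divisor of $\det\alpha$, and let $\Sigma^T$ be its image under the exchange of the factors. Note that $\Sigma\cap\Delta=\emptyset$. This divisor is an analogue of the Scorza correspondence of a theta characteristic (cf.\ \cite{DK}). We consider the condition
\begin{equation}\tag{S}
\text{$X$ is a curve, $t\ge3$, the divisor $\Sigma$ is integral, and $\Sigma\ne\Sigma^T$.}
\end{equation}

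\begin{lemma}\label{curvetrivial}
Assume {\rm(S)}. Then every invariant subbundle $\cB'\subsetneq\cB$ lies in $\cB^0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the saturation of $\alpha(pr_1^*\cB')$ in $\cP\otimes(\cL\boxtimes\cL)$. Outside a finite set it is a subbundle, and there $\det\alpha$ is the product of the determinants of
$$\alpha':pr_1^*\cB'\to\Lambda\qquad\text{and}\qquad\alpha'':pr_1^*(\cB/\cB')\to\big(\cP\otimes(\cL\boxtimes\cL)\big)/\Lambda .$$
As $\Sigma$ is integral, one of these maps is an isomorphism outside a finite set. If it is $\alpha'$, we conclude by Lemma \ref{trivial}(i). Otherwise, for general $p$ we get a non-zero map $\cP|_{\{p\}\times X}\to\cL^{-1}$. We show that no such map exists.

Choose general points $a_1,\dots,a_c\in X$, and put $Z_h=p+\sum_{l\ne h}a_l$. Since $X$ is linearly normal, $\Hl^0(\cO(1)(-Z_h))$ has a basis of two linear forms $\ell_1,\ell_2$. The rule $q\mapsto\ell_1(q)\ell_2-\ell_2(q)\ell_1$ defines a map $\cO(-1)(Z_h)\to\cP|_{\{p\}\times X}$. Its image at a general $q$ is the equation of the hyperplane spanned by $q$ and $Z_h$. These $c$ equations span the fibre of $\cP$, because $p,q,a_1,\dots,a_c$ are independent. So for some $h$ we would get a non-zero map $\cO(-1)(Z_h)\to\cL^{-1}$. This gives $t=\dim\Hl^0(\cL)\le2$, a contradiction.
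\end{proof}

\begin{proposition}\label{scorza}
If $n=c+1$, $t\ge3$ and $\cA$ is general, then {\rm(S)} holds.
\end{proposition}

\begin{proof}
Let $T$ be the space of all linear matrices. We view them as maps $V\otimes K^t\to K^{t+c-1}$, $x\otimes y\mapsto\cA(x)^Ty$. Consider the pairs of points $p=(x,y)$ and $q=(x',y')$ of $\PP^n\times\PP^{t-1}$ with $x\ne x'$ and $y\ne y'$. Let $Y$ be the variety of triples $(\cA,p,q)$ such that $\cA$ kills $x\otimes y$ and $x'\otimes y'$. It is a vector bundle over the space of pairs, and $\dim Y=\dim T+2$. Its fibre over a general $\cA$ is $(X\times X)\setminus\Delta$, since $y_p=y_q$ would force the line $\overline{pq}$ to lie in $X$.

The space
$$Z_{pq}=(x\otimes K^t+V\otimes y')/\langle x\otimes y,\,x'\otimes y'\rangle$$
has dimension $t+c-1$. Let $\mathbf\Sigma\subset Y$ be defined by the determinant of $\cA:Z_{pq}\to K^{t+c-1}$. For fixed $(p,q)$ this is a generic square matrix. So $\mathbf\Sigma$ is an integral hypersurface whose singular locus has codimension $4$ in $Y$. On $(X\times X)\setminus\Delta$, the subspace $(x\otimes K^t)/\langle x\otimes y\rangle$ maps isomorphically onto the annihilator of $\ker\cA(x)$. The induced map $V/\langle x,x'\rangle\to(\ker\cA(x))^\vee$ is the transpose of $\alpha_{pq}$. Thus the general fibre of $\mathbf\Sigma\to T$ is $\Sigma$. The singular locus of $\mathbf\Sigma$ does not dominate $T$, so $\Sigma$ is smooth by generic smoothness.

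The vector $x'\otimes y$ lies in $Z_{qp}$ but not in $Z_{pq}$. Some $\cA$ kills it and is injective on $Z_{pq}$, so $\mathbf\Sigma\ne\mathbf\Sigma^T$. Then $\dim(\mathbf\Sigma\cap\mathbf\Sigma^T)\le\dim T$, and $\Sigma\cap\Sigma^T$ is finite.

It remains to see that $\Sigma$ is non-empty and connected. Let $f$ be the sum of the classes of the two fibres of $X\times X$, and let $g$ be the genus of $X$. As $\deg\cB=0$, the formula for $\det\cP$ gives $\Sigma\equiv af+\Delta$ for some $a$, and $\Sigma\cdot\Delta=0$ gives $a=g-1$. By Riemann-Roch,
$$g\ge\deg X-c-1=\tbinom{t+c-1}{c}-c-1\ge3 .$$
So $\Sigma\ne0$, and each connected component $\Sigma_1$ has $\Sigma_1^2=\Sigma_1\cdot\Sigma=a\,\Sigma_1\cdot f>0$. By the Hodge index theorem there is only one component.
\end{proof}

For space curves we need no generality assumption.

\begin{proposition}\label{space}
Let $X\subset\PP^3$ be a smooth linear determinantal curve. If $\cB$ has a line subbundle $\cB'$ of degree $0$, then $\sigma(\cA)>0$.
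\end{proposition}

\begin{proof}
Let $k_p$ span the line in $\ker\cA(x_p)$ given by $\cB'_p$. We choose $y_p$ and $k_p$ as rational functions of $p$. By Proposition \ref{invariant} and \eqref{star}, there is a rational function $f\neq0$ with
$$[y_q,k_p]=f(p,q)\,[y_p,k_q].$$
Bilinear forms in $(y_p,k_p)$ are sections of $\cE=\cB'^\vee\otimes\cL^2$. This is an Ulrich quotient of $\cE_1$, so $\vartheta=\cE(-1)$ has no cohomology.

\vskip 2mm
\noindent{\bf Claim.} A symmetric section of $\cP\otimes(\cE\boxtimes\cE)$ which vanishes on $\Delta$ is zero.

\vskip 2mm
The map $v\mapsto\det(x_p,x_q,v,-)$ identifies $\cP^\vee$ with $\cP\otimes(\cO(1)\boxtimes\cO(1))(-\Delta)$, and it changes sign when $p$ and $q$ are exchanged. So it suffices to show that all sections of $\cP^\vee\otimes(\vartheta\boxtimes\vartheta)$ are symmetric. We have exact sequences
$$0\to\cT\to V\otimes\cO\to\cP^\vee\to0,\qquad 0\to pr_1^*\cO(-1)\oplus pr_2^*\cO(-1)\to\cT\to\mathcal C\to0 .$$
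Here $\mathcal C$ is a line bundle on $\Delta$. In a local coordinate it is generated by $(x(z_1)-x(z_2))/(z_1-z_2)$, which is symmetric. The K\"unneth formula gives equivariant isomorphisms
$$\Hl^0(\cP^\vee\otimes(\vartheta\boxtimes\vartheta))\cong\Hl^1(\cT\otimes(\vartheta\boxtimes\vartheta))\cong\Hl^1(\Delta,\mathcal C\otimes\vartheta^2).$$
The exchange acts trivially on the last group, and the claim follows.

\vskip 2mm
Fix a general $a\in X$ and a general alternating form $\omega$ on $R_1$. Put $w(y,k)=\omega([y_a,k],[y,k_a])$ and $\delta(p,q)=\omega([y_p,k_a],[y_q,k_a])$. Then $w(y_q,k_p)=f(p,a)\delta(p,q)$, which vanishes on $\Delta$. By the claim,
$$0=w(y_q,k_p)[y_p,k_q]+w(y_p,k_q)[y_q,k_p]=\big(f(p,a)-f(q,a)f(p,q)\big)\,\delta(p,q)\,[y_p,k_q].$$
We have $\delta\ne0$. Otherwise $\cA k_a=\ell\cdot e$ with $0\ne\ell\in R_1$ and $0\ne e\in K^t$, and then $\ell(x_p)\,y_p^Te=0$ for all $p$. This is impossible, because $X$ is irreducible, the $x_p$ span $V$ and the $y_p$ span $K^t$.

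Hence $f(p,q)=f(p,a)/f(q,a)$. After replacing $k_p$ by $k_p/f(p,a)$, we have $[y_q,k_p]=[y_p,k_q]$. Choose general points $p_1,\dots,p_t$, and define $B$ by $By_{p_l}=k_{p_l}$. Then $0\ne B\in\Sym(\cA)$.
\end{proof}

\subsection{The group generated by the maps $\tau$}
To pass from $\cB$ to its exterior powers we need an elementary lemma.

\begin{lemma}\label{lie}
Let $W_0\subset W$ be finite-dimensional vector spaces, and let $\fg\subset\Hom(W/W_0,W)$ be a Lie subalgebra of $\mathfrak{gl}(W)$. Assume that every proper $\fg$-stable subspace of $W$ lies in $W_0$, and that $\fg$ contains an idempotent $e$ of rank one. Then $\fg=\Hom(W/W_0,W)$.
\end{lemma}

\begin{proof}
Write $e=k\otimes\lambda$ with $\lambda(k)=1$. The eigenspace decomposition of $\ad e$ reads
$$\fg=(P\otimes\lambda)\oplus\fg_0\oplus(k\otimes Q),\qquad P\subset\ker\lambda,\quad Q\subset k^\perp\subset W^\vee .$$
The subalgebra $\fg_0$ preserves $Kk$, $K\lambda$, $P$ and $Q$. It follows that $Kk+P$ and $K\lambda+Q$ are $\fg$-stable. Since $k\notin W_0$, we get $Kk+P=W$. The annihilator of $K\lambda+Q$ is a proper stable subspace containing $W_0$, so $K\lambda+Q=W_0^\perp$. We conclude from the identity $[v\otimes\lambda,k\otimes\nu]=v\otimes\nu-\nu(v)e$ for $v\in P$ and $\nu\in Q$.
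\end{proof}

For $o\in X_0$, let $\cG_o\subset\GL(\cB_o)$ be the group generated by all products $\tau^{\xi_1}_{oq}\tau^{\xi_2}_{qp}\tau^{\xi_3}_{po}$ that are defined. These products form an irreducible family containing the identity. So $\cG_o$ is a closed connected subgroup.

\begin{proposition}\label{group}
Assume that $q(X)=0$ or that {\rm(S)} holds. Then, for general $o$, the group $\cG_o$ consists of all automorphisms of $\cB_o$ which are the identity on $\cB^0_o$.
\end{proposition}

\begin{proof}
We know that $\cG_o$ is the identity on $\cB^0_o$, so we may assume $\cB^0\ne\cB$. Both groups are connected. It is therefore enough to check the hypotheses of Lemma \ref{lie} for the Lie algebra $\fg$ of $\cG_o$.

Let $W'\subsetneq\cB_o$ be stable under $\fg$, hence under $\cG_o$. For a fixed general $\xi$, the spaces $\tau^\xi_{po}(W')$ define an invariant subsheaf of rank less than $c$. By Lemma \ref{trivial} or Lemma \ref{curvetrivial}, it lies in $\cB^0$. So $W'\subset\cB^0_o$. It remains to find an idempotent of rank one in $\fg$.

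\vskip 2mm
\noindent\underline{Case 1: $q(X)=0$.} By Lemma \ref{trivial}, $\cB$ itself does not satisfy \eqref{star}. So, for general $o$ and $p$, there are $b\in\cB_o$ and $\lambda\in R_1^\vee$ such that $\lambda\alpha_{po}=0$ and $\lambda(\alpha_{op}b)=1$. Put $e=b\otimes\lambda\alpha_{op}$. For general $\xi$ and $z\in K^*$, put
$$\xi_z=\xi\circ\big(1+(z-1)\,\alpha_{op}(b)\otimes\lambda\big).$$
Then $\xi_z\alpha_{po}=\xi\alpha_{po}$ and $\xi_z\alpha_{op}=\xi\alpha_{op}(1+(z-1)e)$. Hence $\tau^\xi_{op}\tau^{\xi_z}_{po}=1+(z-1)e$ belongs to $\cG_o$, and $e\in\fg$.

\vskip 2mm
\noindent\underline{Case 2: (S) holds.} The curve $\Sigma$ misses $\Delta$, so it is not a fibre. For general $o$, it meets $\{o\}\times X$ transversally at some point $(o,p_0)\notin\Sigma^T$. Fix a general $q$, and consider $h(p)=\tau_{oq}\tau_{qp}\alpha_{po}^{-1}\alpha_{op}$ near $p_0$. This matrix is regular at $p_0$, its determinant has a simple zero there, and $h(p)\in\cG_o$ for $p\ne p_0$. The form $h^{-1}dh$ has values in $\fg$ and a simple pole at $p_0$. Its residue has trace $1$. It has rank one, because the adjugate of $h(p_0)$ has rank one. So the residue is the required idempotent.
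\end{proof}

\section{The $\mu$-stability of the exterior powers of the normal sheaf}

We can now address parts (2) and (3) of Problem \ref{pblm}.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a normal linear determinantal variety of positive dimension and codimension $c\ge2$, associated to a $t\times(t+c-1)$ matrix $\cA$ with $t\ge2$. Assume one of the following:
\begin{itemize}
\item[(a)] $q(X)=0$; this holds if $\dim X\ge2$ and $X$ is smooth or has rational singularities;
\item[(b)] $X$ is a curve satisfying condition {\rm(S)} of Section \ref{curves};
\item[(c)] $X$ is a curve in $\PP^3$.
\end{itemize}
Let $0<i<c$. Then $\wedge^i\cN_X$, or equivalently the Ulrich sheaf $\cE_i$, is $\mu$-stable if and only if $\sigma(\cA)=0$. In cases {\rm(a)} and {\rm(b)}, it is simple if $\sigma(\cA)<c$, and it is a direct sum of sheaves of rank one if $\sigma(\cA)=c$.
\end{theorem}

\begin{proof}
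The remark in (a) holds because $\Hl^1(X,\cO_X)=0$ when $\dim X\ge2$. By \eqref{EB} we may work with $\wedge^j\cB$, where $j=c-i$. This bundle is $\mu$-semistable of degree $0$.

If $\sigma(\cA)>0$, then $\cB$ has a trivial line subbundle $\cO$. So $\wedge^{j-1}(\cB/\cO)$ is a non-zero proper subbundle of $\wedge^j\cB$ of degree $0$. If $\sigma(\cA)=c$, then $\cB$ is trivial.

Suppose that $\sigma(\cA)=0$. In case (c) we apply Proposition \ref{space}. In cases (a) and (b), let $\cS\subset\wedge^j\cB$ be a non-zero saturated subsheaf of degree $0$, and let $o$ be general. By Propositions \ref{invariant} and \ref{group}, $\cS_o$ is stable under $\GL(\cB_o)$. Since $\wedge^j\cB_o$ is irreducible, $\cS=\wedge^j\cB$.

Finally, suppose that $\sigma(\cA)<c$ in case (a) or (b), and let $u$ be an endomorphism of $\wedge^j\cB$. Choose a hyperplane $W_1\subset\cB_o$ containing $\cB^0_o$. By the same two propositions, $(\wedge^jg)\,u_o\,(\wedge^jg)^{-1}$ depends only on $g|_{W_1}$, for $g\in\GL(\cB_o)$. It thus defines a regular function on the set of injective maps in $\Hom(W_1,\cB_o)$. The complement of this set has codimension $2$, so the function is polynomial. It is invariant under scaling, so it is constant. By Schur's lemma $u_o$ is a scalar, and by Proposition \ref{invariant} so is $u$.
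\end{proof}

\begin{theorem}\label{general}
Let $t,c\ge2$ and $n\ge c+1$, and let $X\subset\PP^n$ be defined by a general $t\times(t+c-1)$ matrix of linear forms. For $0<i<c$, the sheaf $\wedge^i\cN_X$ is $\mu$-stable if and only if $t\ge3$ or $n\ge2c+1$.
\end{theorem}

\begin{proof}
The scheme $X$ is Cohen-Macaulay, and its singular locus is empty or of codimension $c+2$. So $X$ is normal. The variety $\{y^T\cA(x)=0\}\subset\PP^n\times\PP^{t-1}$ is a smooth complete intersection of ample divisors, birational to $X$. If $\dim X\ge2$, the Lefschetz theorem gives $q(X)=0$. If $X$ is a curve, then either $t=2$ and $X$ is rational, or (S) holds by Proposition \ref{scorza}. Hence Theorem \ref{main} applies in all cases, and we only have to decide when $\sigma(\cA)=0$.

For a fixed $B$ of rank $t$, the symmetry of $\cA B$ imposes $(n+1)\binom t2$ independent conditions on $\cA$. Up to scalars, $B$ depends on $t(t+c-1)-1$ parameters. By Lemma \ref{rank}, a general $\cA$ has $\sigma(\cA)=0$ provided that
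$$(n+1)(t-1)\ge2(t+c-1).$$
This holds for $t\ge3$, since $(c+2)(t-1)-2(t+c-1)=c(t-3)$. For $t=2$ it says $n\ge2c+1$. If $t=2$ and $n\le2c$, then $\Sym(\cA)$ is defined by $n+1$ linear equations in $2c+2$ unknowns, so $\sigma(\cA)>0$.
\end{proof}

We next determine when smoothness alone is enough. Recall that a smooth $X$ has $n\le2c+1$, because $J$ has height at most $2c+2$.

\begin{theorem}\label{smooth}
Let $t,c\ge2$ and $0<i<c$.
\begin{itemize}
\item[(i)] If $n=2c+1$, then $\wedge^i\cN_X$ is $\mu$-stable for every smooth linear determinantal variety $X\subset\PP^n$ of codimension $c$.
\item[(ii)] If $c+1\le n\le2c$, there is a linear $t\times(t+c-1)$ matrix defining a smooth $X\subset\PP^n$ of codimension $c$ such that $\wedge^i\cN_X$ is not $\mu$-stable.
\end{itemize}
\end{theorem}

\begin{proof}
Let $T_0$ be the space of scalar $t\times(t+c-1)$ matrices whose first $t$ columns form a symmetric matrix. Containing a given $r$-dimensional space in the left kernel imposes $r(t+c-1)-\binom r2$ conditions on $T_0$, and the general such matrix has corank exactly $r$. Subtracting $r(t-r)$, we find that the cones $T_1,T_2\subset T_0$ of matrices of corank at least $1$ and $2$ have codimensions $c$ and $2c+1$. Outside $T_2$, the scheme defined by the maximal minors is isomorphic to an open subset of a vector bundle over $\PP^{t-1}$, so it is smooth.

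(i) If $\sigma(\cA)>0$, then by Lemma \ref{rank} we may view $\cA$ as a linear map $V\to T_0$. As $\dim V=2c+2$, some non-zero vector is sent into $T_2$, and $X$ is singular at the corresponding point. So $\sigma(\cA)=0$, and Theorem \ref{main} applies.

(ii) Take a general linear map $V\to T_0$. By Bertini's theorem, on $V\setminus\{0\}$ it avoids $T_2$ and is transversal to $T_1$. It therefore defines a smooth $X$ of codimension $c$ with $\sigma(\cA)>0$. The subbundle in the proof of Theorem \ref{main} exists without any of the hypotheses (a)--(c), so $\wedge^i\cN_X$ is not $\mu$-stable.
\end{proof}

Combining this section with Section 3, we can replace exterior powers by arbitrary Schur powers.

\begin{corollary}
Let $X$ be a smooth linear determinantal variety with $\dim X\ge2$ and $\sigma(\cA)=0$. Then $S_\lambda\cN_X$ is $\mu$-stable for every partition $\lambda$ with at most $c$ parts.
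\end{corollary}

\begin{proof}
The bundle $\cN_X$ is $\mu$-stable. In characteristic zero, tensor products of $\mu$-polystable bundles are $\mu$-polystable (\cite{HL}; Theorem 3.2.11), so $S_\lambda\cN_X$ is $\mu$-polystable. It is indecomposable by Theorem \ref{indec}, since $\depth_JA=\dim A\ge3$.
\end{proof}

\begin{example}
The smooth cubic scroll in $\PP^4$ is defined by
$$\begin{pmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}.$$
The first two columns form a symmetric matrix, so the normal bundle is simple but not $\mu$-stable. Theorem \ref{smooth}(ii) gives such smooth surfaces in $\PP^4$ for every $t\ge2$. Thus \cite{KM}; Theorem 5.7 is valid as stated for $n=5$, and for $n=4$ its conclusion holds exactly when $\sigma(\cA)=0$.
\end{example}

\begin{example}\label{hankel}
Let $n=2t+c-3$, and let $\cA=(x_{a+b})$, with $0\le a\le t-1$ and $0\le b\le t+c-2$, be the Hankel matrix. Then $X$ is a secant variety of the rational normal curve, and it is the curve itself if $t=2$. It is normal of codimension $c$, and $\depth_JA=2$ (cf.\ \cite{Ei88}; Section 4). Any $t$ consecutive columns of $\cA$ form a symmetric matrix, so $\sigma(\cA)=c$ and $\cB$ is trivial. By \eqref{EB},
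$$\Ext^i_R(S_iM,S_{c-i}M)\cong S_cM(i)^{\oplus\binom ci}.$$
So the hypothesis $\depth_JA\ge3$ in Theorem \ref{indec} and Corollary \ref{conj} is sharp for all $t$ and $c$.
\end{example}

\begin{remark}
The condition $\sigma(\cA)=0$ is necessary for stability on every normal $X$. We do not know whether it is sufficient for the stability of $\cN_X$ outside the cases of Theorem \ref{main}. The first open case is that of smooth curves of codimension $c\ge3$ which do not satisfy (S).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D.~Arinkin and A.~C\u ald\u araru, {\em When is the self-intersection of a subvariety a fibration?}, Adv. Math. {\bf 231} (2012), 815--842.

\bibitem{B} L.~B\u adescu, {\em On the normal bundle of submanifolds of $\PP^n$}, Proc. Amer. Math. Soc. {\bf 136} (2008), 1505--1513.

\bibitem{BP} B.~Basili and C.~Peskine, {\em D\'ecomposition du fibr\'e normal des surfaces lisses de $\PP^4$ et structures doubles sur les solides de $\PP^5$}, Duke Math. J. {\bf 69} (1993), 87--95.

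\bibitem{BT} V.~Benedetti and F.~Tanturri, {\em On a conjecture on aCM and Ulrich sheaves on degeneracy loci}, arXiv:2403.04339.

\bibitem{CH} M.~Casanellas and R.~Hartshorne, {\em Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. {\bf 23} (2012), 1250083.

\bibitem{DK} I.~Dolgachev and V.~Kanev, {\em Polar covariants of plane cubics and quartics}, Adv. Math. {\bf 98} (1993), 216--301.

\bibitem{Ei88} D.~Eisenbud, {\em Linear sections of determinantal varieties}, Amer. J. Math. {\bf 110} (1988), 541--575.

\bibitem{Ei} D.~Eisenbud, {\em Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics {\bf 150}, Springer, 1995.

\bibitem{ESW} D.~Eisenbud, F.-O.~Schreyer and J.~Weyman, {\em Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

\bibitem{El} Ph.~Ellia, {\em Exemples de courbes de $\PP^3$ \`a fibr\'e normal semi-stable, stable}, Math. Ann. {\bf 264} (1983), 389--396.

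\bibitem{HL} D.~Huybrechts and M.~Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{KM} J.O.~Kleppe and R.M.~Mir\'o-Roig, {\em On the normal sheaf of determinantal varieties}, J. Reine Angew. Math. {\bf 719} (2016), 173--209; corrected version, arXiv:1403.7383.

\bibitem{MP} R.M.~Mir\'o-Roig and J.~Pons-Llopis, {\em Representation type of rational ACM surfaces $X\subseteq\PP^4$}, Algebr. Represent. Theory {\bf 16} (2013), 1135--1157.

\bibitem{SV} E.~Shamovich and V.~Vinnikov, {\em Livsic-type determinantal representations and hyperbolicity}, Adv. Math. {\bf 329} (2018), 487--522.

\end{thebibliography}
\end{document}
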